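\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\black}{{\blacksquare}}
\newcommand{\sign}{\mathop{\rm sign}}

\begin{document}

\title{REFLEXIVE CHEBYSHEV SUBSPACES OF REAL $L_1$-SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the real space $L_1[0,1]$ has no non-zero reflexive
Chebyshev subspace and that, over any $\sigma$-finite measure, a
reflexive Chebyshev subspace of real $L_1$ is finite-dimensional.
Applications are given to ranges of vector measures, to Hahn--Banach
extensions and to vector-valued approximation.
\end{abstract}

\bigskip

{\it 2020 Mathematics Subject Classification}: Primary 41A52, 46B20;
Secondary 41A65, 46E30, 46G10

\bigskip

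{\it Key words and phrases}: Chebyshev subspace, best approximation in
the mean, reflexive subspace, Lyapunov convexity theorem.

\section{Introduction}

A subset $Y$ of a Banach space is called a Chebyshev set if each point
of the space has exactly one nearest point in $Y$. Nearest points always
exist in a reflexive subspace, so for such a subspace only uniqueness is
in question.

M.\,G.~Krein \cite{Kr} proved in 1938 that no non-zero
finite-dimensional subspace of the real space $L_1[0,1]$ is Chebyshev.
The same holds over every atomless measure \cite{Ph1,Mo}. More generally,
the dimension of a finite-dimensional Chebyshev subspace of real
$L_1(\mu)$ cannot exceed the number of atoms of $\mu$ (see
\cite{Ph2,Si}). Infinite-dimensional Chebyshev subspaces do exist: the
functions vanishing on a given set form one, and the
translation-invariant ones on the circle were determined by Kahane
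\cite{Ka}. None of these is reflexive. This raises the problem of whether
Krein's theorem is due to finite dimension or only to weak compactness:
{\it does $L_1[0,1]$ have a non-zero reflexive Chebyshev subspace?} To
our knowledge this has been open even for subspaces isomorphic to
$\ell_2$.

We solve the problem, in the negative, for real scalars (section 2). In
section 3 we draw some consequences, extend the result to cones and to
functions with values in polyhedral spaces, and show that it fails for
functions with values in a Hilbert space. The case of complex scalars is
not settled here.

\medskip

Unless stated otherwise, scalars are real, subspaces are closed and
$(\Omega,\Sigma,\mu)$ is $\sigma$-finite. Dividing by a strictly positive
integrable function, we may and do assume that $\mu$ is a probability.
The closed unit ball of $X$ is $B_X$. For $y$ in the Bochner space
$L_1(\mu;E)$ and $D\in\Sigma$ we write
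$$\|y\|_D=\int_D\|y(\omega)\|\,d\mu(\omega).$$
A set $A\in\Sigma$ is atomless if it contains no atom of $\mu$.

\medskip

Three notions will be needed. The first one is taken from \cite{CMPX}.

\begin{definition}
A closed convex cone $Y$ in a Banach space $X$ is reflexive if
$Y\cap B_X$ is weakly compact.
\end{definition}

\begin{definition}
A set $A\in\Sigma$ is heavy for a cone $Y\subset L_1(\mu;E)$ if
$\|y\|_A>\|y\|_{\Omega\setminus A}$ for some $y\in Y$.
\end{definition}

Thus reflexive subspaces are reflexive cones, and $\Omega$ is heavy for
every non-zero cone.

\begin{definition}
A function $h\in B_{L_\infty(\mu)}$ is saturated on a subspace
$Y\subset L_1(\mu)$ if there is a non-zero $w\in Y$ such that $|h|=1$
a.e.\ on $\{w\neq0\}$.
\end{definition}

It is classical that uniqueness of nearest points in $Y$ fails when some
function of $Y^\perp$ is saturated on $Y$ (see \cite{Ph1,CW}). For
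finite-dimensional $Y$ and atomless $\mu$, Lyapunov's convexity theorem
provides $h\in Y^\perp$ with $|h|=1$ a.e. The same method works for the
thin subspaces of Kingman and Robertson \cite{KR}, that is, those whose
restrictions to $D$ are not dense in $L_1(D)$ for any set $D$ of positive
measure.

This method cannot reach all reflexive subspaces. Let
$\Gamma:L_2[0,1]\to L_1[1,2]$ be a linear isometry, built from independent
Gaussian variables. For $f\in L_2[0,1]$ let $y_f\in L_1[0,2]$ equal $f$ on
$[0,1]$ and $\frac12\Gamma f$ on $(1,2]$. The functions $y_f$ form a
subspace isomorphic to $\ell_2$. If $|h|=1$ a.e.\ and $f=h|_{[0,1]}$, then
$\int hy_f\geq 1-\frac12$. So no function of constant modulus one
annihilates this subspace. For this reason we shall construct $h$ and $w$
simultaneously.

\section{Main results}

We use two standard facts. First, weakly compact subsets of $L_1(\mu;E)$
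are uniformly integrable (the Dunford--Pettis theorem; for arbitrary $E$
see \cite{DU}, Section IV.2). Second, an atomless set $A$ admits an
increasing family of measurable subsets $(A_t)_{0\leq t\leq1}$ with
$A_0=\emptyset$, $A_1=A$ and $\mu(A_t)=t\mu(A)$.

For $\xi=0$, inequality (\ref{key}) below is a form of the usual criterion
for $0$ to be a nearest point (cf.\ \cite{KrR}). The point of the lemma is
that equality can be reached.

\begin{lemma}\label{critical}
Let $E$ be a Banach space and let $F\subset B_{E^*}$ satisfy
$\|z\|=\sup_{f\in F}f(z)$ for all $z\in E$. Let $Y\subset L_1(\mu;E)$ be a
reflexive cone and let $A$ be an atomless set that is heavy for $Y$.
Assume either that $\xi=0$, or that $Y$ is a subspace and
$\xi\in B_{Y^*}$. Then there are a measurable set $B\subset A$, a simple
function $s:\Omega\to F$ and a non-zero $w\in Y$ such that
\begin{equation}\label{key}
\xi(y)+\int_B\langle s,y\rangle\,d\mu\leq\|y\|_{\Omega\setminus B}
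\qquad\hbox{for all } y\in Y,
\end{equation}
with equality for $y=w$.
\end{lemma}

\noindent{\bf Proof.} Put $S=\{y\in Y:\|y\|=1\}$ and
$$\rho(\delta)=\sup\{\|y\|_D: y\in S,\ \mu(D)\leq\delta\}.$$
By uniform integrability, $\rho(\delta)\to0$ as $\delta\to0$. Take
$(A_t)$ as above and put $p_t(y)=\|y\|_{\Omega\setminus A_t}$. Then
\begin{equation}\label{p}
|p_t(y)-p_r(y)|\leq\rho(|t-r|)\qquad(y\in S,\ \ t,r\in[0,1]).
\end{equation}
The proof has three steps.

\smallskip

1) We find a heavy set whose complement still controls the norm of $Y$. By
(\ref{p}), the function $c(t)=\inf_{y\in S}p_t(y)$ is continuous. It is
non-increasing, $c(0)=1$, and $c(1)<1/2$ because $A$ is heavy. Hence there
is $\tau$ with $0<c(\tau)<1/2$. Writing $\gamma=c(\tau)$, we have
\begin{equation}\label{lower}
p_t(y)\geq\gamma\|y\|\qquad(y\in Y,\ \ 0\leq t\leq\tau).
\end{equation}
Choose $u\in S$ with $p_\tau(u)<1/2$, so that $\|u\|_{A_\tau}>1/2$. We may
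assume $\xi(u)\geq0$: if $\xi\neq0$, then $Y$ is a subspace and $u$ can be
replaced by $-u$. Approximate $u$ by a simple function, and choose for
each of its values an almost norming element of $F$. This gives a simple
function $s:\Omega\to F$ with
\begin{equation}\label{s}
\int_{A_\tau}\langle s,u\rangle\,d\mu>\frac12 .
\end{equation}

2) We keep $s$ fixed and shrink the set. For $0\leq t\leq\tau$ put
$$\ell_t(y)=\xi(y)+\int_{A_t}\langle s,y\rangle\,d\mu,\qquad
\theta(t)=\sup_{y\in S}\frac{\ell_t(y)}{p_t(y)} .$$
For $y\in S$ we have $|\ell_t(y)|\leq2$ and
$|\ell_t(y)-\ell_r(y)|\leq\rho(|t-r|)$. Together with (\ref{p}) and
(\ref{lower}) this gives
$$\left|\frac{\ell_t(y)}{p_t(y)}-\frac{\ell_r(y)}{p_r(y)}\right|
\leq\Bigl(\frac1\gamma+\frac2{\gamma^2}\Bigr)\rho(|t-r|)
\qquad(y\in S,\ \ t,r\in[0,\tau]).$$
So $\theta$ is finite and continuous. Moreover
$\theta(0)=\sup_{y\in S}\xi(y)\leq1$, whereas (\ref{s}) yields
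$\theta(\tau)\geq\ell_\tau(u)/p_\tau(u)>1$. Therefore $\theta(t)=1$ for
some $t\in[0,\tau]$. Fix such a $t$ and put $B=A_t$. By homogeneity,
$\ell_t\leq p_t$ on $Y$, which is (\ref{key}).

\smallskip

3) It remains to attain equality. The set $W=\{y\in Y:p_t(y)\leq1\}$ is
closed and convex, and it is bounded by (\ref{lower}). Since $Y$ is
reflexive, $W$ is weakly compact. The function $\ell_t$ is weakly
continuous on $Y$, and $\sup_W\ell_t=\theta(t)=1$. So $\ell_t(w)=1$ for
some $w\in W$. Then $w\neq0$ and $1=\ell_t(w)\leq p_t(w)\leq1$.
\ $\black$

\begin{theorem}\label{bang}
Let $Y$ be a reflexive subspace of $L_1(\mu)$ for which some atomless set
is heavy. Then for every $\xi\in B_{Y^*}$ there is $h\in B_{L_\infty(\mu)}$,
saturated on $Y$, such that $\xi(y)=\int hy\,d\mu$ for all $y\in Y$.
\end{theorem}

\noindent{\bf Proof.} Apply Lemma \ref{critical} with $E=\mathbb R$ and
$F=\{-1,1\}$, and denote the left-hand side of (\ref{key}) by $\ell(y)$.
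Using (\ref{key}) for $y$ and $-y$, we get
$|\ell(y)|\leq\|y\|_{\Omega\setminus B}$. So $\ell(y)$ depends only on the
restriction of $y$ to $\Omega\setminus B$. By the Hahn--Banach theorem
there is $g\in L_\infty(\Omega\setminus B)$, $\|g\|_\infty\leq1$, with
$$\ell(y)=\int_{\Omega\setminus B}gy\,d\mu\qquad(y\in Y).$$
Since $\ell(w)=\|w\|_{\Omega\setminus B}$, we have $g=\sign w$ a.e.\ on
$\{w\neq0\}\setminus B$. Let $h=-s$ on $B$ and $h=g$ on
$\Omega\setminus B$. Then $|h|=1$ a.e.\ on $\{w\neq0\}$, and
$$\int hy\,d\mu=-\int_Bsy\,d\mu+\ell(y)=\xi(y)\qquad(y\in Y).
\ \black$$

\bigskip

We can now answer the question asked in the Introduction.

\begin{theorem}\label{main}
Let $Y$ be a reflexive Chebyshev subspace of the real space $L_1(\mu)$,
and let $\Omega_a$ be the union of the atoms of $\mu$. Then
\begin{equation}\label{atoms}
\|y\|\leq2\|y\|_{\Omega_a}\qquad\hbox{for all } y\in Y.
\end{equation}
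Consequently $Y$ is finite-dimensional, and $\dim Y$ does not exceed the
number of atoms. In particular, $\{0\}$ is the only reflexive Chebyshev
subspace of $L_1[0,1]$.
\end{theorem}

\noindent{\bf Proof.} If (\ref{atoms}) fails, then the atomless set
$\Omega\setminus\Omega_a$ is heavy for $Y$. Theorem \ref{bang} with
$\xi=0$ gives $h\in Y^\perp$, $\|h\|_\infty\leq1$, and a non-zero $w\in Y$
such that $|h|=1$ a.e.\ on $\{w\neq0\}$. Put $x=h|w|$. For every $y\in Y$,
$$\|x-y\|\geq\int h(x-y)\,d\mu=\int h^2|w|\,d\mu=\|w\|.$$
On the other hand, for $|\lambda|\leq1$ we have
$|x-\lambda w|=|w|-\lambda hw$ a.e., whence
$$\|x-\lambda w\|=\|w\|-\lambda\int hw\,d\mu=\|w\|.$$
So all points of the segment $[-w,w]$ are nearest to $x$, a
contradiction.

Thus (\ref{atoms}) holds, and restriction to $\Omega_a$ embeds $Y$
isomorphically into $L_1(\Omega_a)$. This space is isometric to $\ell_1$
or to $\ell_1^n$, according to the number of atoms. By Schur's theorem,
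its reflexive subspaces are finite-dimensional. \ $\black$

\bigskip

\noindent{\bf Remark.} \ The constant $2$ in (\ref{atoms}) cannot be
lowered. If $\mu$ has exactly one atom, of mass $m>1/2$, then the
constants form a Chebyshev subspace, the nearest point to $x$ being the
value of $x$ on the atom. For this subspace
$\|y\|=m^{-1}\|y\|_{\Omega_a}$.

\medskip

Kadec and Pe{\l}czy\'nski \cite{KP} proved that every non-reflexive
subspace of $L_1(\mu)$ contains an isomorphic copy of $\ell_1$ that is
complemented in $L_1(\mu)$. Hence Theorem \ref{main} has the following
consequence.

\begin{corollary}
Every infinite-dimensional Chebyshev subspace of the real space
$L_1(\mu)$ contains an isomorphic copy of $\ell_1$ that is complemented in
$L_1(\mu)$.
\end{corollary}

\section{Applications}

Our first application is an infinite-dimensional convexity theorem. For a
subspace $Y\subset L_1(\mu)$, define $\nu:\Sigma\to Y^*$ by
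$\nu(D)(y)=\int_Dy\,d\mu$.

\begin{theorem}\label{range}
Let $\mu$ be atomless and let $Y\neq\{0\}$ be a reflexive subspace of
$L_1(\mu)$ in which every non-zero element is non-zero almost everywhere.
Then every $\xi\in B_{Y^*}$ is represented by a function with values
$\pm1$, and the range of $\nu$ is the ball
$\frac12\nu(\Omega)+\frac12B_{Y^*}$.
\end{theorem}

\noindent{\bf Proof.} Under our assumption, a function saturated on $Y$
has modulus one a.e. So by Theorem \ref{bang} each $\xi\in B_{Y^*}$ is
represented by $2\chi_D-1$ for some $D\in\Sigma$, that is,
$\xi=2\nu(D)-\nu(\Omega)$. Conversely, every functional of this form lies
in $B_{Y^*}$. \ $\black$

\bigskip

\noindent{\bf Remark.} \ For thin subspaces this conclusion follows from
\cite{KR} (see also \cite{Kn}), but the subspaces in Theorem \ref{range}
need not be thin. Let $(g_n)_{n\geq0}$ be independent standard Gaussian
variables on $(1,2]$. To $a\in\ell_2$ assign the function equal to
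$\sum a_n2^{-n}t^n$ for $t\in[0,1]$ and to $\sum a_ng_n$ on $(1,2]$. These
functions form a subspace of $L_1[0,2]$ that is isomorphic to $\ell_2$ and
satisfies the hypothesis. Its restrictions to $[0,1]$ include all
polynomials, so they are dense in $L_1[0,1]$.

\bigskip

Through the duality between nearest points and Hahn--Banach extensions,
due to Phelps \cite{Ph1}, Theorem \ref{main} takes the following form.

\begin{corollary}
Let $\mu$ be atomless and let $M$ be a proper $w^*$-closed subspace of
$L_\infty(\mu)$ such that $L_\infty(\mu)/M$ is reflexive. Then some
functional on $M$ has two different $w^*$-continuous norm-preserving
extensions to $L_\infty(\mu)$.
\end{corollary}

\noindent{\bf Proof.} We have $M=Y^\perp$ for a subspace
$Y\subset L_1(\mu)$, which is non-zero and reflexive because
$Y^*=L_\infty(\mu)/M$. By Theorem \ref{main}, some $x\in L_1(\mu)$ has two
nearest points $y_1\neq y_2$ in $Y$. Both $x-y_1$ and $x-y_2$ extend
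$x|_M$, and both have norm ${\rm dist}(x,Y)=\|x|_M\|$. \ $\black$

\bigskip

We turn to cones and to vector-valued functions. Call $f\in E^*$,
$\|f\|=1$, a {\it facet functional} if there is $e\in E$ such that
\begin{equation}\label{facet}
\|z\|=f(z)\qquad\hbox{whenever } \|z-e\|\leq1 .
\end{equation}
By homogeneity, this just means that $f$ agrees with the norm on some
non-empty open set. The norm is the supremum of the facet functionals when
$E=\mathbb R$, when $E$ is finite-dimensional and polyhedral, and when
$E=c_0$.

\begin{theorem}\label{cones}
Let $\mu$ be atomless and assume that the norm of $E$ is the supremum of
its facet functionals. Then no reflexive cone $Y\neq\{0\}$ in
$L_1(\mu;E)$ is a Chebyshev set.
\end{theorem}

\noindent{\bf Proof.} Apply Lemma \ref{critical} with $A=\Omega$, $\xi=0$
and $F$ the set of facet functionals. To each of the finitely many values
of $s$ attach a vector as in (\ref{facet}); this gives a simple function
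$e:\Omega\to E$. Put $x(\omega)=\|w(\omega)\|\,e(\omega)$ for
$\omega\in B$ and $x(\omega)=0$ elsewhere. For every $y\in Y$, (\ref{key})
gives
$$\|x-y\|\geq\int_B\langle s,x-y\rangle\,d\mu+\|y\|_{\Omega\setminus B}
\geq\int_B\langle s,x\rangle\,d\mu .$$
For $\omega\in B$, both $x(\omega)$ and $x(\omega)-w(\omega)$ have the
form $\|w(\omega)\|z$ with $\|z-e(\omega)\|\leq1$. So by (\ref{facet}) the
first inequality is an equality for $y=0$ and for $y=w$. The second one is
an equality for these two points as well. Hence both are nearest to $x$.
\ $\black$

\bigskip

Theorem \ref{cones} goes beyond Theorem \ref{main} already for
$E=\mathbb R$, since a reflexive cone in $L_1[0,1]$ may have dense linear
span (\cite{CMPX}, Example 3.7).

Some assumption on $E$ is necessary. Let $E=L_p[0,1]$ with $1<p<\infty$.
For $z\neq0$ let
$$J(z)=\|z\|^{1-p}|z|^{p-1}\sign z$$
be the derivative of the norm of $E$ at $z$, and put $J(0)=0$. Krein's
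theorem itself holds in $L_1([0,1];E)$. Indeed, let $Y$ be
finite-dimensional and $0\neq w\in Y$. Lyapunov's theorem gives a function
$\varepsilon$ with values $\pm1$ such that
$\int\varepsilon\langle J(w),y\rangle\,dt=0$ for all $y\in Y$, and then
both $w$ and $-w$ are nearest to $\varepsilon w$. For reflexive subspaces
the situation is different.

\begin{theorem}
Let $1<p<\infty$, $E=L_p[0,1]$ and $\delta>0$. Then $L_1([0,1];E)$ has a
Chebyshev subspace that is $e^\delta$-isomorphic to $E$.
\end{theorem}

\noindent{\bf Proof.} For $v\in E$ define $y_v:[0,1]\to E$ by
$$y_v(t)(r)=e^{\delta tr}v(r).$$
Then $\|v\|\leq\|y_v(t)\|\leq e^\delta\|v\|$ for all $t$. So
$Y=\{y_v:v\in E\}$ is a subspace $e^\delta$-isomorphic to $E$. It is
reflexive, hence nearest points exist.

Suppose that some point has two nearest points in $Y$. Their midpoint is
nearest too. After a translation we obtain a point $x$ for which $0$, $w$
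and $-w$ are nearest, where $w=y_v$ and $v\neq0$. Then
$\|x+w\|+\|x-w\|=\|2x\|$, and therefore
$$\|x(t)+w(t)\|+\|x(t)-w(t)\|=\|2x(t)\|\qquad\hbox{for a.e. } t.$$
Since $E$ is strictly convex, $x(t)+w(t)$ and $x(t)-w(t)$ are non-negative
multiples of one vector. As $w(t)\neq0$, it follows that $x(t)=a(t)w(t)$
with $a$ measurable and $|a(t)|\geq1$. In particular $x(t)\neq0$ a.e.

Let $u\in E$. By dominated convergence, $\lambda\mapsto\|x+\lambda y_u\|$
is differentiable at $0$, where it has a minimum. Hence
\begin{equation}\label{orth}
0=\int_0^1\langle J(x(t)),y_u(t)\rangle\,dt
=\int_0^1K(r)\,|v(r)|^{p-1}\sign v(r)\,u(r)\,dr ,
\end{equation}
where
$$K(\zeta)=\int_0^1k(t)e^{p\delta t\zeta}\,dt,\qquad
k(t)=\|w(t)\|^{1-p}\sign a(t).$$
The function $k$ is bounded, so $K$ is entire. Since $u$ in (\ref{orth})
is arbitrary, $K$ vanishes a.e.\ on $\{v\neq0\}$, which has positive
measure. Thus $K\equiv0$. Differentiating at $\zeta=0$, we find that $k$
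is orthogonal to all polynomials, so $k=0$ a.e. This is impossible,
because $k(t)\neq0$ a.e. \ $\black$

\bigskip

\noindent{\bf Remark.} \ In the complex space $L_1[0,1]$, a non-zero
reflexive subspace $Y$ that is closed under conjugation is not Chebyshev.
Indeed, $|x-y|\geq|x-{\rm Re}\,y|$ for real $x$, so it suffices to apply
Theorem \ref{main} to the real functions in $Y$. We do not know whether
the same holds for every non-zero reflexive subspace of the complex space.
The norm of $\mathbb C$ has no facet functionals, so Theorem \ref{cones}
does not apply.

\end{document}
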